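\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\renewcommand{\arraystretch}{1.2}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\oo}{\mathrm{ord}\,}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\pf}{\par\noindent\textit{Proof:} }
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{theorem}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{corollary}[define]{Corollary}

\begin{document}

\title{Dimensions of the irreducible representations\\ of finite flavour groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every number $n$ of families, the optimal bounds on the
dimensions of the irreducible representations of the finite subgroups of
$U(n)$ and $SU(n)$. The largest possible dimension is $n!$, except for
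$n=2,3,4,6$, where it is $6$, $15$, $81$ and $1296$, respectively. For $n=5$
and $n\geq 7$ we characterize the groups which attain it. Moreover, we derive a
closed formula for the least common multiple of all dimensions which occur.
The same number is the least common multiple of the indices of the Fitting
subgroups, which gives an optimal extension, to all primes, of the theorem of
Feit and Thompson on normal Sylow subgroups of linear groups. The proofs rely on
the classification of the finite simple groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A model with a flavour symmetry is specified by a group $G$ and by the
irreducible representations (irreps) assigned to its fields. With $n$ fermion
families, the first candidates for $G$ are the finite subgroups of $U(n)$. The
scalar multiplets, however, may transform according to any irrep of $G$, and
one would like to know which dimensions are available. Since $U(n)$ has finite
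subgroups of arbitrarily large order, no finite collection of character tables
answers this question.

For three families, Grimus and Ludl~\cite{GL} proved that the irreps of the
$SU(3)$ subgroups of type~C have dimension one or three, and those of type~D
dimension one, two, three or six. They also pointed out that a flavour group
for three families need not be a subgroup of $U(3)$. The groups of type~C and~D
were subsequently arranged in explicit series~\cite{GL13}. Further
classifications concern the subgroups of $U(3)$ of order less than
2000~\cite{JL}, monomial groups of prime degree~\cite{BFO} and the subgroups of
$SU(4)$~\cite{HH}.

The groups of type~C and~D are monomial, i.e.\ their matrices have one non-zero
entry in each row and column. By a theorem of It\^o (see~\cite{Isaacs},
theorem~6.15), the dimension of an irrep divides the index of every Abelian
normal subgroup. For a monomial subgroup of $U(n)$ it therefore divides $n!$.
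For an arbitrary finite subgroup one can combine It\^o's theorem with Jordan's
theorem, which provides an Abelian normal subgroup of bounded index.
Collins~\cite{Collins1,Collins2}, following work of Weisfeiler, found the
optimal bound on this index; see~\cite{Robinson23,Mueller} for recent
developments. It is $(n+1)!$ for $n\geq 71$, but can be much larger for smaller
$n$. For $n=20$, for instance, it is at least
$60^{10}\,10!\approx 9\times 10^5\times 20!$.

The aim of this paper is to find the exact answer for the dimensions
themselves, for all $n$ and all finite subgroups. We show that the largest
dimension is
\begin{equation}\label{B}
B(2)=6,\quad B(3)=15,\quad B(4)=81,\quad B(6)=1296,\quad
B(n)=n!\ \mbox{ otherwise}.
\end{equation}
We also compute the smallest integer $L(n)$ which is divisible by all
dimensions. Thus $B(n)$ and $L(n)$ take over the two roles which the number six
has for the groups of type~D. For $n\leq 3$ both numbers could be extracted from
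the known classification. To our knowledge, neither has been determined for
general $n$.

The number $L(n)$ also solves a problem on Sylow subgroups. Feit and
Thompson~\cite{FT} showed that a Sylow $p$-subgroup of a finite subgroup of
$U(n)$ is normal if $p>2n+1$. For smaller primes one asks how far from normal
it can be. Bounds for solvable and $p$-solvable groups are due to
Dixon~\cite{Dixon} and Winter~\cite{Winter}. The quantity $2n/(p-1)$, which is
the first term of our exponent, is familiar in this context from a conjecture
of Solomon, see~\cite{Robinson90}, and we claim no priority for it. Here we
obtain the exact extremal value for every pair $(n,p)$, including $p=2$ and
$p=3$, without any assumption on the group.

Our reduction to primitive groups is the standard one, going back to
Aschbacher~\cite{Aschbacher}. We follow its version in~\cite{GT}; a similar
induction is used in~\cite{Robinson23}. The main difficulty with divisibility
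is that the power of $p$ in the dimensions can \emph{increase} on passing to a
subgroup. We overcome it with an auxiliary quantity which behaves well under
all steps of the reduction and is still small enough to give the exact result.
Known theorems are quoted without proof. The data on simple groups are taken
from the literature, and no computer calculation is involved.

The results are stated in section~\ref{results}, and the tools are collected in
section~\ref{tools}. Section~\ref{examples} contains the groups which saturate
the bounds. The two upper bounds are proved in sections~\ref{largest}
and~\ref{lcm}. In section~\ref{flavour} we return to flavour groups, and
section~\ref{concl} contains final remarks. The more technical estimates are
deferred to appendices~\ref{arith} and~\ref{simple}.

\section{The optimal bounds}
\label{results}

We denote the order of a finite group $G$ by $\oo G$, its centre by $Z(G)$ and
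the largest dimension of its irreps by $b(G)$. For a prime $p$ and a positive
integer $x$, the exponent of $p$ in $x$ is $v_p(x)$, and $x_p=p^{v_p(x)}$. The
largest normal $p$-subgroup of $G$ is $O_p(G)$. The product of all $O_p(G)$ is
the \emph{Fitting subgroup} $F(G)$. Thus $[G:F(G)]_p$ is the index of $O_p(G)$
in a Sylow $p$-subgroup.

\begin{theorem}\label{main1}
\textbf{The largest dimension.}
For every $n\geq 1$, the maximum of $b(G)$ over the finite subgroups $G$ of
$U(n)$ is the number $B(n)$ of equation~(\ref{B}). For $n=5$ and $n\geq 7$ it is
attained if and only if, in a suitable basis, $G$ is monomial and its subgroup
$A$ of diagonal matrices has a one-dimensional irrep with $n!$ different
conjugates under $G$. In that case $G/A\cong S_n$.
\end{theorem}

\begin{define}\label{defL}
We set $L(n)=\prod_p p^{\,e_p(n)}$. With $a=\lfloor n/4\rfloor$, the exponents
are
\begin{align}
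e_2(n)&=\tfrac32\, n-\delta(n)+v_2(a!),\\
e_3(n)&=n-\epsilon(n)+v_3(a!),\\
e_p(n)&=k+v_p(k!)\quad\mbox{with}\quad
k=\left\lfloor\frac{2n}{p-1}\right\rfloor\qquad(p\geq 5).
\end{align}
Here $\delta(n)=0,\frac32,1,\frac32$ for $n=0,1,2,3$ mod~4, respectively.
Furthermore, $\epsilon(n)=1$ if $n$ is odd or $n=2$ mod~12, and $\epsilon(n)=0$
otherwise.
\end{define}

\begin{theorem}\label{main2}
\textbf{The least common multiple.}
Let $G$ run through the finite subgroups of $U(n)$. Then $L(n)$ is
\begin{enumerate}
\item the least common multiple of the dimensions of all irreps of all $G$,
\item the least common multiple of all indices $[G:F(G)]$.
\end{enumerate}
\end{theorem}
\noindent
Both theorems also hold for $SU(n)$---see lemma~\ref{SU}. The first values are
displayed in table~\ref{values}. For $p\geq 5$, the exponent $e_p(n)$ coincides
with the exponent in Minkowski's bound for the \emph{orders} of finite groups of
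rational $2n\times 2n$ matrices, see e.g.~\cite{GuLo}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|r|l|}\hline
$n$ & $B(n)$ & $L(n)$\\\hline
1 & 1 & $1$\\
2 & 6 & $2^2\cdot3\cdot5$\\
3 & 15 & $2^3\cdot3^2\cdot5\cdot7$\\
4 & 81 & $2^6\cdot3^4\cdot5^2\cdot7$\\
5 & 120 & $2^6\cdot3^4\cdot5^2\cdot7\cdot11$\\
6 & 1296 & $2^8\cdot3^6\cdot5^3\cdot7^2\cdot11\cdot13$\\
7 & 5040 & $2^9\cdot3^6\cdot5^3\cdot7^2\cdot11\cdot13$\\
8 & 40320 & $2^{13}\cdot3^8\cdot5^4\cdot7^2\cdot11\cdot13\cdot17$\\\hline
\end{tabular}
\end{center}
\caption{Maximum and least common multiple of the dimensions of the irreps of
the finite subgroups of $U(n)$.\label{values}}
\end{table}

The following properties of $B$ and $L$ are verified in appendix~\ref{arith}.
\begin{lemma}\label{BL}
Let $m,n,k$ be positive integers.
\begin{enumerate}
\item $B(m)B(n)<B(m+n)$.
\item For $m,k\geq 2$ one has $B(m)^k\,k!\leq B(mk)$, with equality only for
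$(m,k)=(2,3)$.
\item $L(m)L(n)$ divides $L(m+n)$.
\item $L(m)^k\,k!$ divides $L(mk)$.
\end{enumerate}
In particular, $B(n)<B(n+1)$ and $L(n)$ divides $L(n+1)$.
\end{lemma}

\section{Properties of finite subgroups of $U(n)$}
\label{tools}

\subsection{Irreps and normal subgroups}

\begin{theorem}\label{clifford}
\textbf{(Clifford theory)}
Let $N$ be a normal subgroup of a finite group $G$, let $\theta$ be an irrep of
$N$, and let $T$ be the stabilizer of its character under conjugation with $G$.
\begin{enumerate}
\item If an irrep $D$ of $G$ contains $\theta$, then
\begin{equation}\label{dimD}
\dim D=[G:T]\cdot e\cdot\dim\theta,
\end{equation}
where $e$ is the dimension of an irreducible projective representation of
$T/N$. The number $e$ divides $[T:N]$, and $e^2\leq[T:N]$.
\item If $T=N$, the representation of $G$ induced by $\theta$ is irreducible.
\item $b(G)^2\leq[G:Z(G)]$.
\end{enumerate}
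\textit{Proof:} See e.g.~\cite{Isaacs}, chapters~6 and~11 and corollary~2.30.
\end{theorem}

\subsection{Unitary and special unitary groups}

\begin{lemma}\label{SU}
For every finite $G\subset U(n)$ there is a finite $G_1\subset SU(n)$ which
contains the centre of $SU(n)$ and has the same image as $G$ modulo scalars.
The irreps of $G$ and $G_1$ have the same set of dimensions, and
$[G_1:F(G_1)]=[G:F(G)]$.
\pf Let $C$ be the group of scalar matrices of order $n\,\oo G$ and put
$G_1=GC\cap SU(n)$. For every $g\in G$ there is a $c\in C$ with $\det(cg)=1$,
whence $G_1C=GC$. Since $C$ acts by scalars in an irrep of $GC$, such an irrep
remains irreducible on $G$ and on $G_1$. By Frobenius reciprocity all irreps of
these two groups arise in this way. Finally, $C\subset F(GC)$ and
$F(GC)\cap G=F(G)$ give $[G:F(G)]=[GC:F(GC)]$, and the same holds for $G_1$.
Q.E.D.
\end{lemma}

\subsection{An auxiliary quantity}

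All irreps of $A_7$ have dimension not divisible by four, whereas its subgroup
$A_6$ has an irrep of dimension eight. Therefore, divisibility properties of
dimensions cannot be passed on to subgroups directly. This motivates the
following definition.

\begin{define}
For a finite group $G$ and a prime $p$ we set
\begin{equation}
\beta_p(G)=\min_Q\;[G:Q]_p\;b(Q)\quad\mbox{and}\quad
\beta(G)=\prod_p\beta_p(G),
\end{equation}
where $Q$ runs through the normal $p$-subgroups of $G$.
\end{define}
\noindent
Note that $\beta_p(G)$ is a power of $p$. A \emph{section} of $G$ is a factor
group of a subgroup of $G$. The \emph{wreath product} $H\wr S_k$ is the
semidirect product $H^k\rtimes S_k$ in which $S_k$ permutes the factors.

\begin{theorem}\label{rules}
\textbf{Properties of $b$ and $\beta$.}
\begin{enumerate}
\item The dimension of every irrep of $G$ divides $\beta(G)$, and so does
$[G:F(G)]$. In turn, $\beta(G)$ divides $[G:Z(G)]$.
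\item If $H$ is a section of $G$, then $b(H)\leq b(G)$ and $\beta(H)$ divides
$\beta(G)$.
\item $b(G_1\times G_2)=b(G_1)\,b(G_2)$, and $\beta(G_1\times G_2)$ divides
$\beta(G_1)\,\beta(G_2)$.
\item $b(H\wr S_k)\leq b(H)^k\,k!$, and $\beta(H\wr S_k)$ divides
$\beta(H)^k\,k!$.
\end{enumerate}
\textit{Proof:} An irrep of a factor group is an irrep of the group, and an
irrep of a subgroup is contained in an irrep of the group. The irreps of a
direct product are tensor products. Together with equation~(\ref{dimD}) for
$N=H^k$, these facts prove all statements on $b$.

Let $Q$ realize the minimum in $\beta_p(G)$. Equation~(\ref{dimD}) with $N=Q$
shows that $\dim D$ divides $[G:Q]\dim\theta$, so
$(\dim D)_p\leq\beta_p(G)$. From $Q\subset O_p(G)$ we obtain
$[G:F(G)]_p\leq\beta_p(G)$. Inserting the Sylow $p$-subgroup of $Z(G)$ into the
definition gives $\beta_p(G)\leq[G:Z(G)]_p$.

If $H$ is a subgroup of $G$, then $Q\cap H$ is a normal $p$-subgroup of $H$. Its
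index divides $[G:Q]$, and $b(Q\cap H)\leq b(Q)$. Hence
$\beta_p(H)\leq\beta_p(G)$. For a factor group the same argument applies to the
image of $Q$. For points~3 and~4 we use the normal subgroups $Q_1\times Q_2$ and
$Q^k$, built from minimizing subgroups of the factors. Q.E.D.
\end{theorem}

\subsection{Four types of groups}

An irreducible matrix group is \emph{imprimitive} if it permutes the summands of
a decomposition $\mathbb{C}^n=V_1\oplus\cdots\oplus V_k$ with $k\geq2$, and
\emph{primitive} otherwise. The next theorem is a reformulation of the
reduction in section~2.1 of~\cite{GT}. We include the argument because we need
the auxiliary groups to be finite.

\begin{theorem}\label{types}
A finite subgroup $G$ of $U(n)$, $n\geq2$, with centre $Z$ belongs to at least
one of the following types.
\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}.}
\item $G$ is a section of $G_1\times G_2$ with finite groups
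$G_i\subset U(n_i)$, $n_i\geq1$ and $n_1+n_2\leq n$.
\item $G$ is a section of $H\wr S_k$ with a finite group $H\subset U(m)$,
$k\geq2$ and $mk\leq n$. Here $m\geq2$ unless $G$ is monomial in some basis.
\item $G$ is primitive and $n=r^h$ with a prime $r$. There is an irreducible
normal subgroup $N\supset Z$ such that $N/Z\cong\zz_r^{2h}$ and $G/N$ is a
subgroup of the finite symplectic group $Sp(2h,r)$.
\item $G$ is primitive and $S\subset G/Z\subset\Aut S$, where $S$ is a
non-Abelian simple group whose inverse image in $G$ is irreducible.
\end{enumerate}
\textit{Proof:} Every finite matrix group is unitary in a suitable basis. A
reducible group is of type~I. An imprimitive group is contained in $H\wr S_k$,
where $H$ is the group induced on $V_1$ by its stabilizer, and is thus of
type~II.

Let $G$ be primitive and let $N/Z$ be a minimal normal subgroup of $G/Z$. By
Clifford theory $\mathbb{C}^n=V_1\otimes V_2$, where $N$ acts irreducibly on
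$V_1$ and trivially on $V_2$, and every $g\in G$ has the form $g_1\otimes g_2$.
Since $N$ is not scalar, $n_1=\dim V_1\geq2$. The pairs $(g_1,g_2)$ with
$\det g_1=1$ and $g_1\otimes g_2\in G$ form a finite group which maps onto $G$.
If $n_2=\dim V_2\geq2$, then $n_1+n_2\leq n$ and $G$ is of type~I. So we may
assume that $N$ is irreducible.

Suppose that $N/Z\cong S^k$ with $S$ non-Abelian simple and $k\geq2$. Then
$\mathbb{C}^n$ is a tensor product of $k$ spaces of dimension $m\geq2$, which
$G$ permutes transitively~\cite{GT}. In other words, $G$ lies in the image of
the natural homomorphism $\phi:GL(m)\wr S_k\to GL(m^k)$. Every $g\in G$ equals
$c\,\phi(y)$ with $y\in SL(m)\wr S_k$, and $c$ is a root of unity because
$\det\phi(y)=\pm1$. Therefore, for a suitable finite group $C$ of scalars, $G$
lies in the image of $(C\cdot SL(m))\wr S_k$, on which $\phi$ has finite
kernel. The inverse image of $G$ there is a finite subgroup of $GL(mk)$ which
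permutes $k$ blocks transitively. As $mk\leq m^k$, the group $G$ is of type~II.

It remains to treat $N/Z$ non-Abelian simple or elementary Abelian. An element
$g\in G$ which acts trivially on $N/Z$ defines a homomorphism $N/Z\to Z$ via
$x\mapsto gxg^{-1}x^{-1}$. In the simple case this homomorphism is trivial. Then
$g\in Z$ by Schur's lemma, and $G$ is of type~IV.

If $N/Z$ is an elementary Abelian $r$-group, the commutator is a
non-degenerate alternating form on $N/Z$ which is preserved by $G$. Every
$x\in N\setminus Z$ is conjugate to a non-trivial scalar multiple of itself and
is thus traceless. Irreducibility then gives $[N:Z]=n^2$. By non-degeneracy,
every homomorphism $N/Z\to Z$ is the commutator with an element of $N$. Hence
only the elements of $N$ act trivially on $N/Z$, and $G$ is of type~III. Q.E.D.
\end{theorem}

\subsection{Primitive groups}

\begin{theorem}\label{collins}
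\textbf{(Collins)}
A finite primitive subgroup $G$ of $U(n)$ fulfills $[G:Z(G)]\leq(n+1)!$, except
that for the following $n$ the bound has to be replaced by the number listed:
\begin{equation}
\begin{array}{c|ccccc}
n & 2 & 3 & 4 & 5 & 6\\\hline
 & 60 & 360 & 25920 & 25920 & 6531840
\end{array}
\end{equation}
\begin{equation}
\begin{array}{c|cccc}
n & 7 & 8 & 9 & 12\\\hline
 & 1451520 & 348364800 & 4199040 & 448345497600
\end{array}
\end{equation}
\textit{Proof:} See~\cite{Collins2}.
\end{theorem}

\begin{theorem}\label{small}
\textbf{(Blichfeldt, Brauer, Lindsey, Wales)}
Let $G$ be of type~IV with $n\leq7$. Then $S$ occurs in table~\ref{smalltab}
with $n_0\leq n$. Moreover:
\begin{enumerate}
\item If $n\leq3$, or if $n\leq5$ and $S=PSU(4,2)$, then $G/Z=S$.
\item If $S=PSU(4,3)$, then $n=6$. Up to scalars and a change of basis, $G$ is
contained in Mitchell's reflection group $G_{34}=6.PSU(4,3).2$.
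\end{enumerate}
\textit{Proof:} See the lists in~\cite{Feit}, section~8.5.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l||c|l|l|}\hline
$n_0$ & $S$ & $\oo\Aut S$ & $n_0$ & $S$ & $\oo\Aut S$\\\hline
2 & $A_5$ & $2^3\cdot3\cdot5$ & 6 & $PSU(3,3)$ & $2^6\cdot3^3\cdot7$\\
3 & $PSL(2,7)$ & $2^4\cdot3\cdot7$ & 6 & $PSL(3,4)$ & $2^8\cdot3^3\cdot5\cdot7$\\
3 & $A_6$ & $2^5\cdot3^2\cdot5$ & 6 & $J_2$ & $2^8\cdot3^3\cdot5^2\cdot7$\\
4 & $A_7$ & $2^4\cdot3^2\cdot5\cdot7$ & 6 & $PSU(4,3)$ & $2^{10}\cdot3^6\cdot5\cdot7$\\
4 & $PSU(4,2)$ & $2^7\cdot3^4\cdot5$ & 7 & $PSL(2,8)$ & $2^3\cdot3^3\cdot7$\\
5 & $PSL(2,11)$ & $2^3\cdot3\cdot5\cdot11$ & 7 & $A_8$ & $2^7\cdot3^2\cdot5\cdot7$\\
6 & $PSL(2,13)$ & $2^3\cdot3\cdot7\cdot13$ & 7 & $Sp(6,2)$ & $2^9\cdot3^4\cdot5\cdot7$\\\hline
\end{tabular}
\end{center}
\caption{The non-Abelian simple groups whose smallest non-trivial projective
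representation has dimension $n_0\leq7$.\label{smalltab}}
\end{table}

\begin{theorem}\label{atlas}
The largest dimensions of the irreducible projective representations of $A_5$,
$A_6$, $S_6$ and $PSU(4,2)$ are $6$, $15$, $20$ and $81$, respectively.
Furthermore, $b(G_{34})=1280$.
\pf See the character tables in~\cite{Atlas}, where $G_{34}$ corresponds to
$6_1.U_4(3).2_2$.
\end{theorem}

\section{Groups which saturate the bounds}
\label{examples}

\subsection{Wreath products}

As in the case of Minkowski's bound, the extremal groups are wreath products.
In order to obtain the full factor $k!$ in a dimension, we first enlarge the
factors by phases.

\begin{lemma}\label{wreath}
Let $H\subset U(m)$ be a finite group with an irrep $D$ of dimension $d$, let
$k\geq1$ and let $p$ be a prime. Then there is a finite group
$W(H,k)\subset U(mk)$ which has an irrep of dimension $d^k\,k!$ and for which
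\begin{equation}\label{Wp}
[W(H,k):O_p(W(H,k))]_p=\left([H:O_p(H)]_p\right)^k(k!)_p.
\end{equation}
\textit{Proof:} Let $C$ be a group of scalar matrices whose order is a prime
larger than $k$, $p$ and $\oo H$. We put $K=HC\cong H\times C$ and
$W=K\wr S_k$. With $k$ different one-dimensional irreps $\chi_j$ of $C$, the
irreps $D\otimes\chi_j$ of $K$ are pairwise inequivalent. Their outer tensor
product is an irrep of $K^k$ with stabilizer $K^k$. By theorem~\ref{clifford} it
induces an irrep of $W$ of dimension $d^k\,k!$.

The normal subgroups $O_p(W)$ and $K^k$ commute modulo their intersection
$O_p(K)^k$. Since $K/O_p(K)$ is non-trivial, no element of $O_p(W)$ can permute
the factors non-trivially. Thus $O_p(W)=O_p(H)^k$, which gives
equation~(\ref{Wp}). Q.E.D.
\end{lemma}

\subsection{The extremal groups}

The building blocks are listed in table~\ref{blocks}, see~\cite{Feit,Atlas}. In
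its last line, $H_p$ is the image of $SL(2,p)$ in an irrep of dimension
$(p-1)/2$, and the irrep of dimension $p$ is the Steinberg representation of
$PSL(2,p)$. Every entry of the last column which is a power of a prime $p$
equals $[H:O_p(H)]_p$. We let $W(H,0)$ be the trivial group.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|l|l|}\hline
$H$ & $m$ & $H/Z(H)$ & some dimensions of irreps\\\hline
$\widetilde I\cong SL(2,5)$ & 2 & $A_5$ & $3,\ 4,\ 6$\\
$\Sigma(360\times3)$ & 3 & $A_6$ & $8,\ 9,\ 15$\\
$Sp(4,3)$ & 4 & $PSU(4,2)$ & $2^6,\ 3^4$\\
$6.PSU(4,3)$ & 6 & $PSU(4,3)$ & $3^6$\\
$H_p$, $p\geq5$ & $(p-1)/2$ & $PSL(2,p)$ & $p$\\\hline
\end{tabular}
\end{center}
\caption{Building blocks $H\subset U(m)$.\label{blocks}}
\end{table}

\paragraph{The dimension $B(n)$:}
With the trivial group $H\subset U(1)$, the group $W(H,n)$ has an irrep of
dimension $n!$. The values for $n=2,3,4$ occur in table~\ref{blocks}. For $n=6$
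the group $W(\widetilde I,3)$ has an irrep of dimension $6^3\times3!=1296$.

\paragraph{The exponents $e_p(n)$ with $p\geq5$:}
We take $W(H_p,k)$ with $k=\lfloor2n/(p-1)\rfloor$. This group fits into $U(n)$
and has an irrep of dimension $p^k\,k!$.

\paragraph{The exponent $e_2(n)$:}
Let $n=4a+s$ with $0\leq s\leq3$. The group $W(Sp(4,3),a)$ gives the exponent
$6a+v_2(a!)$, which is $e_2(n)$ for $s=0,1$. For $s=2$ and $s=3$ we form the
direct product with $\widetilde I$ and $\Sigma(360\times3)$, respectively. This
raises the exponent by $2$ and $3$, as required.

\paragraph{The exponent $e_3(n)$:}
The same groups give $n+v_3(a!)$ for $s=0$ and $n-1+v_3(a!)$ for $s=1,2,3$.
This is $e_3(n)$ unless $s=2$ and $a$ is not divisible by three. In that case
the group
\begin{equation}
W(Sp(4,3),a-1)\times6.PSU(4,3)\subset U(n)
\end{equation}
gives $4(a-1)+v_3((a-1)!)+6=n+v_3(a!)=e_3(n)$.

\medskip
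By equation~(\ref{Wp}), the group $G$ constructed for the prime $p$ also
fulfills $[G:F(G)]_p=p^{e_p(n)}$. In summary, the bounds in
theorems~\ref{main1} and~\ref{main2} cannot be lowered.

\section{The largest dimension}
\label{largest}

We prove $b(G)\leq B(n)$ by induction on $n$. For $n=1$ the group is Abelian.
For $n\geq2$ we go through the types of theorem~\ref{types}.

\paragraph{Groups of type~I and~II:}
Theorem~\ref{rules} and lemma~\ref{BL} give
\begin{equation}\label{indB}
b(G)\leq B(n_1)B(n_2)<B(n)\quad\mbox{and}\quad
b(G)\leq B(m)^k\,k!\leq B(mk)\leq B(n),
\end{equation}
respectively. For $m=1$ we have used $k!\leq B(k)$.

\paragraph{Groups of type~III and~IV with $n\geq7$:}
Here the bound in theorem~\ref{collins} is smaller than $(n!)^2$. Therefore,
$b(G)<n!$ by point~3 of theorem~\ref{clifford}.

\paragraph{Groups of type~IV with $n\leq6$:}
Every irrep of $G$ defines an irreducible projective representation of $G/Z$.
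We apply theorems~\ref{small} and~\ref{atlas}.
\begin{itemize}
\item For $n=2$ we have $G/Z=A_5$ and $b(G)\leq6$.
\item For $n=3$ either $G/Z=A_6$ or $[G:Z]\leq168<15^2$. Thus $b(G)\leq15$.
\item For $n=4,5$ either $G/Z=PSU(4,2)$ or $[G:Z]\leq5040<81^2$. Thus
$b(G)\leq81$.
\item For $n=6$ either $S=PSU(4,3)$ and $b(G)\leq1280$, or
$[G:Z]\leq\oo\Aut J_2=1209600<1296^2$.
\end{itemize}

\paragraph{Groups of type~III with $n\leq6$:}
For $n=2,3,5$ the index $[G:Z]$ is at most $24$, $216$ and $3000$, so $b(G)$ is
at most $4$, $14$ and $54$, respectively. For $n=4$ this estimate is too weak,
and we show directly that $b(G)\leq80$.

By lemma~\ref{SU} we may assume that $G\subset SU(4)$ and $\oo Z=4$. Then
$\oo N=64$ and $G/N\subset Sp(4,2)\cong S_6$. Every $x\in N\setminus Z$ is
conjugate to $-x$ in $N$ and has a scalar square. Its eigenvalues are thus
$\mu,\mu,-\mu,-\mu$ with $\mu^4=1$. Consequently, all squares in $N$ equal
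$\pm\bone$, and $N/\{\pm\bone\}\cong\zz_2^5$.

Let $D$ be an irrep of $G$ and let $\theta$ be an irrep of $N$ contained in it.
Suppose first that $D$ maps $-\bone$ to $-\bone$. Then the character of $\theta$
vanishes outside $Z$, so that $\dim\theta=4$ and $T=G$. Equation~(\ref{dimD})
reads $\dim D=4e$. If $G/N=S_6$, then $e\leq20$ by theorem~\ref{atlas}, and
otherwise $e^2\leq360$. Thus $\dim D\leq80$.

In the other case $D$ is an irrep of $G/\{\pm\bone\}$, which is a subgroup of
$SU(4)/\{\pm\bone\}\cong SO(6)$. The image of $N$ can be diagonalized by an
orthogonal transformation. Since it has 32 elements, it then consists of all
diagonal matrices of $SO(6)$. Its normalizer in $O(6)$ is $\zz_2\wr S_6$. The
irreps of that group have dimensions $\binom{6}{j}d\,d'$, where $d$ and $d'$
belong to irreps of $S_j$ and $S_{6-j}$. With $b(S_j)=1,1,2,3,6,16$ for
$j=1,\ldots,6$ we obtain
\begin{equation}
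\dim D\leq b(\zz_2\wr S_6)=\max\{16,\,36,\,45,\,80\}=80.
\end{equation}

\paragraph{The case of equality:}
Let $n=5$ or $n\geq7$. Then $b(G)<n!$ in all cases above, except possibly for
type~II with $m=1$. Indeed, for $m\geq2$ either lemma~\ref{BL} gives a strict
inequality in equation~(\ref{indB}), or $mk=6<n$. So a group with an irrep of
dimension $n!$ is monomial. We apply equation~(\ref{dimD}) to its diagonal
subgroup $A$, whose index is at most $n!$. With $t=[G:T]$ we find
\begin{equation}
n!=te\leq t\sqrt{[G:A]/t}\leq\sqrt{t\,n!}.
\end{equation}
Hence $\theta$ has $t=n!$ conjugates and $G/A\cong S_n$. Conversely, such a
$\theta$ has stabilizer $A$ and induces an irrep of dimension $n!$. This
completes the proof of theorem~\ref{main1}.

\section{The least common multiple}
\label{lcm}

In view of section~\ref{examples} and point~1 of theorem~\ref{rules},
theorem~\ref{main2} is a consequence of the following statement.
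\begin{theorem}\label{beta}
For every finite subgroup $G$ of $U(n)$ the number $\beta(G)$ divides $L(n)$.
\end{theorem}
\noindent
For its proof we need two lemmas, which are established in
appendix~\ref{simple}.
\begin{lemma}\label{symp}
If $n=r^h$ is a power of the prime $r$, then $n\cdot\oo Sp(2h,r)$ divides $L(n)$.
\end{lemma}
\begin{lemma}\label{aut}
If a non-Abelian simple group $S$ has an irreducible projective representation
of dimension $n\geq8$, then $\oo\Aut S$ divides $L(n)$.
\end{lemma}
\noindent
Again we proceed by induction, starting from $\beta(G)=1$ for $n=1$.

\paragraph{Groups of type~I and~II:}
By theorem~\ref{rules}, $\beta(G)$ divides $L(n_1)L(n_2)$ or $L(m)^k\,k!$. Both
numbers divide $L(n)$ by lemma~\ref{BL}.

\paragraph{Groups of type~III:}
The group $N$ is nilpotent, so its Sylow $p$-subgroup $Q$ is normal in $G$ and
$[G:Q]_p=[G:N]_p$. For $p\neq r$ the group $Q$ is central. For $p=r$ we have
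$b(Q)^2\leq[Q:Z(Q)]\leq r^{2h}$. Thus $\beta(G)$ divides $n\,[G:N]$, and
lemma~\ref{symp} applies. It is essential that $N$ contributes only the factor
$n$ and not $[N:Z]=n^2$. For the double cover of the octahedral group, for
instance, $[G:Z]=24$ does not divide $L(2)=60$.

\paragraph{Groups of type~IV:}
It suffices to show that $[G:Z]$ divides $L(n)$. For $n\geq8$ this follows from
lemma~\ref{aut}. For $n\leq7$ we compare tables~\ref{values}
and~\ref{smalltab}. The order of $\Aut S$ divides $L(n_0)$ with five
exceptions, which are covered by theorem~\ref{small}.
\begin{itemize}
\item For $A_5$, $PSL(2,7)$ and $A_6$ the order of $\Aut S$ divides $L(4)$. If
$n\leq3$, then $[G:Z]=\oo S$ is $60$, $168$ or $360$ and divides $L(n_0)$.
\item For $PSU(4,2)$ the order of $\Aut S$ divides $L(6)$. If $n\leq5$, then
$[G:Z]=2^6\cdot3^4\cdot5$ divides $L(4)$.
\item For $PSU(4,3)$ the index $[G:Z]$ divides $2^8\cdot3^6\cdot5\cdot7$, which
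divides $L(6)$.
\end{itemize}
This completes the proofs of theorems~\ref{beta} and~\ref{main2}.

\section{Flavour groups with several multiplets}
\label{flavour}

A flavour group may act faithfully on the set of all fermion multiplets without
acting faithfully on any single one. The example in appendix~A of~\cite{GL} is
of this kind. Such a group is a subgroup of the direct product of its images in
the individual multiplets. Theorems~\ref{rules}, \ref{main1} and~\ref{beta}
therefore have the following consequence.

\begin{corollary}
Let a finite group $G$ act faithfully on a direct sum of multiplets of
dimensions $n_1,\ldots,n_s$. Then the dimension of every irrep of $G$ is at most
$B(n_1)\cdots B(n_s)$ and divides $L(n_1)\cdots L(n_s)$.
\end{corollary}
\noindent
Direct products of the groups of section~\ref{examples} show that both bounds
are optimal. For three families and $s$ types of chiral fermions, every
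dimension is thus at most $15^s$ and divides $2520^s$. In particular, no
irreducible scalar multiplet has a dimension with a prime factor larger than
seven. For four families the corresponding numbers are $81^s$ and $907200^s$.

\section{Concluding remarks}
\label{concl}

The value $3!$ found in~\cite{GL} for the groups of type~D has a universal
counterpart: for $n=5$ and $n\geq7$ no finite subgroup of $U(n)$ has an irrep
larger than the largest irreps of the monomial groups. The prime factors of the
dimensions, on the other hand, are governed for every $n\geq2$ by the five
kinds of primitive groups in table~\ref{blocks}.

Definition~\ref{defL} and Legendre's formula for $v_p(k!)$ give
\begin{equation}
e_2(n)<\frac{7n}{4},\qquad e_3(n)<\frac{9n}{8},\qquad
e_p(n)<\frac{2pn}{(p-1)^2}\quad(p\geq5),
\end{equation}
and none of the coefficients of $n$ can be lowered. Read backwards, these
inequalities turn the dimension of a single irrep into a lower bound on the
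smallest $n$ for which a group embeds in $U(n)$. For upper bounds on this $n$
we refer the reader to~\cite{Moreto}. For $p>2n+1$ we have $e_p(n)=0$, and we
recover the normality of the Sylow subgroups proved in~\cite{FT}. We have not
determined which divisors of $L(n)$ below $B(n)$ actually occur as dimensions.

\appendix
\numberwithin{equation}{section}

\section{Arithmetic properties of $B(n)$ and $L(n)$}
\label{arith}

In this appendix we prove lemma~\ref{BL}.

\paragraph{The function $B$:}
We write $B(n)=\rho(n)\,n!$. Then $\rho=3,\frac52,\frac{27}{8},\frac95$ for
$n=2,3,4,6$, and $\rho=1$ otherwise. Point~1 reads
\begin{equation}
\rho(m)\rho(n)<\binom{m+n}{m}\rho(m+n).
\end{equation}
We may assume $m\leq n$. For $(m,n)=(1,1),(1,2),(2,2),(2,3)$ the inequality is
$1<6$, $3<\frac{15}{2}$, $9<\frac{81}{4}$ and $\frac{15}{2}<10$. For $m=1$ and
$n\geq3$ it follows from $\rho(n)<4$. In all other cases the binomial
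coefficient is at least 15, while the left-hand side is less than 12.

Point~2 reads
\begin{equation}
\rho(m)^k\leq\rho(mk)\prod_{j=2}^k\binom{jm-1}{m-1}.
\end{equation}
For $m\geq3$ the factor with $j=2$ exceeds $\rho(m)^2$, because it is 10 for
$m=3$ and at least 35 for $m\geq4$. Every further factor exceeds $\rho(m)$. For
$m=2$ and $k=2,3,4$ we find $9<\frac{81}{8}$, $27=27$ and $81<105$. The further
factors $2j-1$ are larger than three.

\paragraph{The function $L$:}
Point~3 is the inequality $e_p(m)+e_p(n)\leq e_p(m+n)$. We use that $x!\,y!$
divides $z!$ whenever $x+y\leq z$. For $p\geq5$ nothing else is needed. For
$p=2$ we use in addition $\delta(m+n)\leq\delta(m)+\delta(n)$.

For $p=3$ the only critical case is $\epsilon(m)=\epsilon(n)=0$ with
$\epsilon(m+n)=1$. Then $m$ and $n$ are even and $m+n=2$ mod~12. Up to exchange,
$m=4a$ and $n=4a'+2$, where three divides $a+a'$ but not $a'$. Because of
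$a'\binom{a+a'}{a'}=(a+a')\binom{a+a'-1}{a'-1}$, three divides
$\binom{a+a'}{a'}$. This supplies the missing unit in the exponent.

For point~4 we first show that
\begin{equation}\label{step}
e_p(pm)\geq p\,e_p(m)+1.
\end{equation}
For $x\geq1$, Legendre's formula gives $(p-1)\,v_p(x!)\leq x-1$, whence
\begin{equation}
v_p((px)!)=x+v_p(x!)\geq p\,v_p(x!)+1.
\end{equation}
We also have $\delta(2m)\leq2\delta(m)$ and $\epsilon(3m)\leq3\epsilon(m)$. This
proves equation~(\ref{step}) whenever the argument of the factorial in $e_p(m)$
is positive. If that argument is zero and $p\geq5$, then $e_p(m)=0$ and
$e_p(pm)\geq2$. For $p=2,3$ the remaining values are $m=1,2,3$. There
equation~(\ref{step}) reads $2\geq1$, $6\geq5$, $8\geq7$ for $p=2$ and $2\geq1$,
$6\geq4$, $8\geq7$ for $p=3$.

Iteration of equation~(\ref{step}) yields
$e_p(p^jm)\geq p^je_p(m)+v_p((p^j)!)$. If $k=\sum_jc_jp^j$ is the expansion of
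$k$ in base $p$, then $v_p(k!)=\sum_jc_j\,v_p((p^j)!)$. With point~3 we arrive
at $e_p(km)\geq k\,e_p(m)+v_p(k!)$, which is point~4.

\section{Symplectic groups and simple groups}
\label{simple}

\subsection{A criterion for divisors of $L(n)$}

We define
\begin{equation}
\lambda_p(x)=\lfloor p/2\rfloor\,v_p(x).
\end{equation}
This function fulfills $\lambda_p(xy)=\lambda_p(x)+\lambda_p(y)$ and
$\lambda_p(x)\leq x/2$. For even $x$ it follows that $\lambda_p(x)\leq x/4+1$.
Legendre's formula gives $\lambda_2(m!)\leq m-1$, and $\lambda_p(m!)\leq(m-1)/2$
for odd $p$. For $n\geq2$ we have $e_2(n)\geq n$ and $e_3(n)\geq n-1$, so that
definition~\ref{defL} implies
\begin{equation}\label{crit}
\lambda_p(x)\leq n-1\quad\Rightarrow\quad v_p(x)\leq e_p(n).
\end{equation}
For $p\neq3$ the weaker assumption $\lambda_p(x)\leq n$ suffices.

\subsection{Groups of Lie type}

We need the following facts on a finite group $X$ of Lie type over the field
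with $q=r^f$ elements, see~\cite{SS,MT}. Let $\ell$ be the rank and
$\mathcal{W}$ the Weyl group of the underlying algebraic group.
\begin{enumerate}
\item A Sylow $r$-subgroup has order $q^\nu$, with $\nu$ as in
table~\ref{lie}.
\item For $p\neq r$ a Sylow $p$-subgroup normalizes a maximal torus
(\cite{SS}, II.5.19). Its order thus divides
$\oo\mathcal{T}\cdot\oo\mathcal{W}$ for a maximal torus $\mathcal{T}$ of $X$.
\item One has $\oo\mathcal{T}\leq(q+1)^\ell$, and
$\oo\mathcal{T}\leq(\sqrt q+1)^\ell$ for the Suzuki and Ree groups. For the
linear and unitary groups $\oo\mathcal{T}$ is
\begin{equation}\label{tori}
\frac{1}{q-1}\prod_j\left(q^{m_j}-1\right)\quad\mbox{and}\quad
\frac{1}{q+1}\prod_j\left(q^{m_j}-(-1)^{m_j}\right),
\end{equation}
respectively, with $\sum_jm_j=\ell+1$. For the symplectic and orthogonal groups
it is $\prod_j(q^{i_j}\pm1)$ with $\sum_ji_j=\ell$.
\item If $X$ is of adjoint type and $S$ is the associated simple group, then
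$\oo\Aut S=f\,g\,\oo X$ with a divisor $g$ of six.
\end{enumerate}

From point~3 we derive bounds $\tau$ on $\lambda_p(\oo\mathcal{T})$. For the
exceptional and the linear groups we just use $\lambda_p(x)\leq x/2$. In the
linear case $\oo\mathcal{T}\leq(q^{\ell+1}-1)/(q-1)$.

For the other classical groups $\oo\mathcal{T}$ is a product of integers
$x_j\leq q^{i_j}+1$ with $i_j\geq1$ and $\sum_ji_j=\ell$. In the unitary case one
sees this by splitting off $q+1$ from each factor in equation~(\ref{tori}). The
function $u(i)=\lfloor(q^i+1)/2\rfloor$ fulfills $u(i)+u(j)\leq u(i+j)$ for
$i,j\geq1$. This follows from $q^i+q^j\leq q^{i+j}$ for even $q$ and from
$(q^i-1)(q^j-1)\geq2$ for odd $q$. Therefore,
\begin{equation}\label{taub}
\lambda_p(\oo\mathcal{T})\leq\left\lfloor\frac{q^\ell+1}{2}\right\rfloor.
\end{equation}
For symplectic groups with odd $q$ all $x_j$ are even, and we also obtain the
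bound $(q^\ell+1)/4+\ell$.

Finally, we need a bound $\omega$ on $\lambda_p(\oo\mathcal{W})$. For the linear
and unitary groups $\oo\mathcal{W}=(\ell+1)!$, which gives $\omega=\ell$. For
the other classical groups $\oo\mathcal{W}$ divides $2^\ell\,\ell!$, which gives
$\omega=2\ell-1$. For the exceptional groups one can take
$\omega=v_2(\oo\mathcal{W})$.

\subsection{Proof of lemma~\ref{symp}}

Put $x=n\cdot\oo Sp(2h,r)$. For $n=2,3,4,8$ we have $x=12$, $72$, $2880$ and
$2^{12}\cdot3^4\cdot5\cdot7$, and the claim is read off from table~\ref{values}.
All other prime powers $n=r^h$ fulfill $2h\leq\lfloor n/2\rfloor$. For $p\neq r$,
equation~(\ref{taub}) then gives
\begin{equation}
\lambda_p(x)\leq\left\lfloor\frac{n+1}{2}\right\rfloor+2h-1\leq n-1,
\end{equation}
and the criterion~(\ref{crit}) applies. For $p=r$ we have $v_r(x)=h^2+h$. If $r$
is odd, then
\begin{equation}
\lambda_r(x)=(r-1)(1+2+\cdots+h)\leq(r-1)(1+r+\cdots+r^{h-1})=n-1.
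\end{equation}
If $r=2$, then $h\geq4$ and $h^2+h\leq3\cdot2^{h-1}\leq e_2(n)$. Q.E.D.

\subsection{Proof of lemma~\ref{aut}}

We put $x=\oo\Aut S$ and go through the classification of the finite simple
groups. The lower bounds on $n$ are taken from~\cite{TZ} for the classical
groups, from~\cite{LS} for the exceptional groups of Lie type and
from~\cite{Atlas} for the sporadic groups.

\paragraph{The groups $A_m$ with $m\geq9$:}
By a classical result of Schur, $n\geq m-1$. With $x=m!$ we obtain
$\lambda_2(x)\leq n$, and $\lambda_p(x)\leq n/2$ for odd $p$. This is
sufficient.

\paragraph{The groups $PSL(2,q)$ with $q\geq16$:}
Here $x=fq(q^2-1)$. If $q$ is even, then $n\geq q-1$. A prime divides at most
one of the numbers $q-1$, $q$, $q+1$, so $\lambda_p(x)\leq(q+1+f)/2\leq q-2$.

If $q$ is odd, then $n\geq(q-1)/2$. For $p\neq r$ we use that $(q-1)/2$ and
$(q+1)/2$ are coprime and that $q\geq15+2f$. This yields
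\begin{equation}
\lambda_p(x)\leq\frac{q+1}{4}+2+\frac f2\leq\frac{q-3}{2}\leq n-1.
\end{equation}
For $p=r$ and $f=1$ we have $\lambda_r(x)=(q-1)/2\leq n$ and $r\neq3$. For $p=r$
and $f\geq2$ we have $\lambda_r(x)\leq(2f-1)(r-1)/2<(q-1)/2$, because
$(q-1)/(r-1)\geq3f-2$. The criterion~(\ref{crit}) applies in each case.

\paragraph{The other series of Lie type:}
Let $S$ be one of the groups covered by table~\ref{lie}, so that $n\geq d_0$. We
have $\lambda_r(q^\nu)\leq\nu q/2$, $\lambda_p(g)\leq1$ and
$\lambda_p(f)\leq\frac12\log_2q$. Therefore, $\lambda_p(x)\leq n-1$ holds for
all $p$ provided that
\begin{equation}\label{test}
\max\left\{\frac{\nu q}{2},\ \tau+\omega\right\}+2+\frac12\log_2q\leq d_0.
\end{equation}
In every line of the table, the ratios $\nu q/d_0$, $\tau/d_0$, $\omega/d_0$ and
$(2+\frac12\log_2q)/d_0$ decrease when $q$ or $\ell$ increases. So it is enough
to insert the starting values in the last column, and for all of them
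equation~(\ref{test}) holds. The closest cases are $PSL(3,3)$, $PSU(3,5)$,
$PSU(7,2)$ and $PSp(4,7)$. Rounded to one decimal, they give $11.3\leq12$,
$18.2\leq20$, $41\leq42$ and $20.9\leq24$.

\begin{table}[ht]
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|l|}\hline
$S$ & $d_0$ & $\nu$ & $\tau$ & $\omega$ & starting values\\\hline
$PSL(\ell+1,q)$ & $\frac{q(q^\ell-1)}{q-1}$ & $\frac{\ell(\ell+1)}{2}$ &
$\frac{d_0+1}{2}$ & $\ell$ & $(2,3),(4,2)$\\
$PSU(\ell+1,q)$ & $\frac{q(q^\ell-1)}{q+1}$ & $\frac{\ell(\ell+1)}{2}$ &
$\frac{q^\ell+1}{2}$ & $\ell$ & $(2,5),(3,4),(4,3),(6,2)$\\
$PSp(2\ell,q)$, $q$ odd & $\frac{q^\ell-1}{2}$ & $\ell^2$ &
$\frac{q^\ell+1}{4}+\ell$ & $2\ell-1$ & $(2,7),(3,5),(4,3)$\\
$Sp(4,q)$, $q$ even & $\frac{q(q-1)^2}{2}$ & $4$ & $\frac{q^2+1}{2}$ & $3$ &
$q=4$\\
other classical & $q^{\ell-2}(q^{\ell-1}-1)$ & $\leq\ell^2$ &
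$\frac{q^\ell+1}{2}$ & $2\ell-1$ & $(3,4),(4,2)$\\\hline
$G_2(q)$ & $q(q^2-1)$ & $6$ & $\frac12(q+1)^2$ & $2$ & $q=5$\\
${}^3D_4(q)$ & $q^3(q^2-1)$ & $12$ & $\frac12(q+1)^4$ & $6$ & $q=3$\\
$F_4(q)$ & $q^6(q^2-1)$ & $24$ & $\frac12(q+1)^4$ & $7$ & $q=3$\\
$E_6(q)$, ${}^2E_6(q)$ & $q^9(q^2-1)$ & $36$ & $\frac12(q+1)^6$ & $7$ & $q=2$\\
$E_7(q)$ & $q^{15}(q^2-1)$ & $63$ & $\frac12(q+1)^7$ & $10$ & $q=2$\\
$E_8(q)$ & $q^{27}(q^2-1)$ & $120$ & $\frac12(q+1)^8$ & $14$ & $q=2$\\
${}^2B_2(q)$ & $(q-1)\sqrt{q/2}$ & $2$ & $\frac12(\sqrt q+1)^2$ & $3$ & $q=32$\\
${}^2G_2(q)$ & $q(q-1)$ & $3$ & $\frac12(\sqrt q+1)^2$ & $2$ & $q=27$\\
${}^2F_4(q)$ & $q^4(q-1)\sqrt{q/2}$ & $12$ & $\frac12(\sqrt q+1)^4$ & $7$ &
$q=8$\\\hline
\end{tabular}
\end{center}
\caption{Data for equation~(\ref{test}). Pairs in the last column are values of
$(\ell,q)$. A line covers all groups whose parameters are at least as large as
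one of its starting values. The groups $PSL(3,4)$, $PSL(4,3)$ and
$P\Omega^+(8,2)$ are excluded, since $n\geq d_0$ fails for them.\label{lie}}
\end{table}

\paragraph{The remaining groups:}
We are left with the groups in tables~\ref{smalltab} and~\ref{rest} and with
twenty further sporadic groups. Since $L(n_1)$ divides $L(n)$ for $n_1\leq n$,
it suffices to compare $x$ with $L(8)$ or with
\begin{align}
L(12)&=2^{19}\cdot3^{13}\cdot5^7\cdot7^4\cdot11^2\cdot13^2\cdot17\cdot19\cdot23,\\
L(22)&=2^{35}\cdot3^{23}\cdot5^{13}\cdot7^8\cdot11^4\cdot13^3\cdot17^2\cdot19^2
\cdot23^2\cdot29\cdot31\cdot37\cdot41\cdot43.
\end{align}
For every group in table~\ref{smalltab} the number $x$ divides $L(8)$. For every
group in table~\ref{rest} it divides $L(n_1)$.

\begin{table}[ht]
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c||l|l|c|}\hline
$S$ & $\oo\Aut S$ & $n_1$ & $S$ & $\oo\Aut S$ & $n_1$\\\hline
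$PSL(4,3)$ & $2^9\cdot3^6\cdot5\cdot13$ & 8 &
$M_{11}$ & $2^4\cdot3^2\cdot5\cdot11$ & 8\\
$PSU(3,4)$ & $2^8\cdot3\cdot5^2\cdot13$ & 8 &
$M_{12}$ & $2^7\cdot3^3\cdot5\cdot11$ & 8\\
$PSU(5,2)$ & $2^{11}\cdot3^5\cdot5\cdot11$ & 8 &
$M_{22}$ & $2^8\cdot3^2\cdot5\cdot7\cdot11$ & 8\\
$PSp(4,5)$ & $2^7\cdot3^2\cdot5^4\cdot13$ & 8 &
$PSU(6,2)$ & $2^{16}\cdot3^7\cdot5\cdot7\cdot11$ & 12\\
$P\Omega^+(8,2)$ & $2^{13}\cdot3^6\cdot5^2\cdot7$ & 8 &
$PSp(6,3)$ & $2^{10}\cdot3^9\cdot5\cdot7\cdot13$ & 12\\
$G_2(3)$ & $2^7\cdot3^6\cdot7\cdot13$ & 8 &
$\Omega(7,3)$ & $2^{10}\cdot3^9\cdot5\cdot7\cdot13$ & 12\\
$G_2(4)$ & $2^{13}\cdot3^3\cdot5^2\cdot7\cdot13$ & 8 &
$Suz$ & $2^{14}\cdot3^7\cdot5^2\cdot7\cdot11\cdot13$ & 12\\
${}^3D_4(2)$ & $2^{12}\cdot3^5\cdot7^2\cdot13$ & 8 &
$J_3$ & $2^8\cdot3^5\cdot5\cdot17\cdot19$ & 12\\
${}^2B_2(8)$ & $2^6\cdot3\cdot5\cdot7\cdot13$ & 8 &
$F_4(2)$ & $2^{25}\cdot3^6\cdot5^2\cdot7^2\cdot13\cdot17$ & 22\\
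${}^2F_4(2)'$ & $2^{12}\cdot3^3\cdot5^2\cdot13$ & 8 & & &\\\hline
\end{tabular}
\end{center}
\caption{Simple groups treated individually~\cite{Atlas}. In each case
$n\geq n_1$. For $n_1=8$ this is the assumption of lemma~\ref{aut}. Otherwise
$S$ has no non-trivial projective representation of dimension less than
$n_1$.\label{rest}}
\end{table}

The twenty further sporadic groups all have $n\geq22$. With the exception of
the Lyons group, the Baby Monster and the Monster, $x$ divides
\begin{equation}
2^{22}\cdot3^{16}\cdot5^6\cdot7^3\cdot11^3\cdot13\cdot17\cdot19\cdot23\cdot29
\cdot31\cdot37\cdot43,
\end{equation}
which is a divisor of $L(22)$. For these three groups $n\geq2480$, while
$\lambda_p(x)\leq46$ for all $p$. Q.E.D.

\clearpage
\end{document}
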